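\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\pn}{\mathsf{pn}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{A Short Proof that 10-ary Trees Have Unbounded Ply-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{10-ary Trees Have Unbounded Ply-Number}
\institute{}
\maketitle

\begin{abstract}
A straight-line drawing has \emph{ply-number} $p$ if $p$ is the largest number of its \emph{ply-disks} that cover one point. The ply-disk of a vertex is centered at the vertex and reaches halfway along its longest edge. Angelini et al.\ proved in 2016 that complete $10$-ary trees cannot be drawn with bounded ply-number.

We give a short proof of their theorem, with no case distinction, that uses only the triangle inequality and one comparison of areas. The proof also shows that the complete $10$-ary tree on $n$ vertices has ply-number $\Omega(\log n/\log\log n)$, which is within a factor $O(\log\log n)$ of the known upper bound.
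\end{abstract}

\section{Introduction}

Consider a straight-line drawing $\Gamma$ of a graph $G$ in the plane. Each vertex $v$ has a radius $r_v$, equal to half the maximum length of an edge at $v$, and a \emph{ply-disk} $D_v=\{q\in\mathbb{R}^2 : \|v-q\|<r_v\}$. The \emph{ply-number} $\pn(\Gamma)$ is the maximum number of vertices whose ply-disks share a point, and $\pn(G)$ is the minimum of $\pn(\Gamma)$ over all straight-line drawings of $G$.

This measure originates in the work of Eppstein and Goodrich on road networks~\cite{eg}. Di Giacomo et al.~\cite{dg} drew every binary tree with ply-number at most $2$ and every tree of height $h$ with ply-number at most $h+1$. They left open the following question: \emph{Does a bound on the degree of a tree imply a bound on its ply-number?}

Angelini et al.~\cite[Theorem~2]{low} showed that the answer is no, already for complete $10$-ary trees. Later, Goodrich and Johnson~\cite{gj} drew all $n$-vertex trees with ply-number $O(\log n)$, and proved a polynomial lower bound for $2$-trees. To our knowledge, the proof in~\cite{low} has remained the only proof of the negative answer. It introduces two domination relations on the edges, develops them in four lemmas, one of which needs its own induction, and ends with a distinction into two cases. Each step of its main induction at least squares the height, so the height that it needs to force ply-number $M$ is doubly exponential in $M$.

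In this paper we reprove that theorem by a direct argument, for which height $O(M\log M)$ suffices. Suppose that a tall tree can be drawn with the same ply-number $p$ as its subtrees rooted at depth $k$. Each of these $10^k$ subtrees then covers some point $p$ times by itself, and \emph{no other ply-disk can contain this point}. This fact bounds both the position and the size of the largest ply-disk of each subtree, and it leaves room for only about $9^k$ such disks.

The two geometric tools that we use are known, and we prove both in full. Lemma~\ref{le:triple} is, in an equivalent form, an observation of Goodrich and Johnson~\cite[Section~4]{gj}; the same factor $3$ underlies the domination relations of~\cite{low}. Lemma~\ref{le:packing} is the area argument applied to stars in~\cite[Theorem~1]{low}, and similar counts appear in the proof of~\cite[Theorem~2]{low} and in~\cite{gj}. Raising the ply-number one unit at a time is also the plan of~\cite{low}. What is new is the use of the most-covered points and the largest disks of the subtrees, which replaces both domination and the case distinction.

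Section~\ref{se:preliminaries} fixes the notation, Section~\ref{se:main} contains the proof, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:preliminaries}

A drawing places the vertices at distinct points, and we identify each vertex with its point. Edges may cross or overlap. By the definition of $r_v$, every edge incident to $v$ has length at most $2r_v$. Passing from a drawing to the drawing of a subtree cannot enlarge any ply-disk, and so it cannot increase the ply-number.

The \emph{depth} of a vertex in a rooted tree is the number of edges between it and the root. For $h\geq 1$, let $T_{10}^h$ be the complete $10$-ary tree of height $h$: all its leaves have depth $h$, and every other vertex has ten children. Note that $\pn(T_{10}^h)\geq 1$ and that $\pn(T_{10}^h)$ is non-decreasing in $h$.

\section{Ply-Number of Complete 10-ary Trees}\label{se:main}

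This section is devoted to the following theorem. Its first assertion is the result of Angelini et al.~\cite{low}.

\begin{theorem}\label{th:main}
For each $M>0$, some tree $T_{10}^H$ has ply-number at least $M$. More precisely, $\pn(T_{10}^H)=\Omega(H/\log H)$.
\end{theorem}

\subsection{Two Geometric Lemmas}

\begin{lemma}\label{le:triple}
Let $v_0,\dots,v_j$ be a path in a drawing, and let $q$ be a point lying in none of $D_{v_0},\dots,D_{v_j}$. Then $r_{v_j}\leq\|v_j-q\|\leq 3^j\|v_0-q\|$.
\end{lemma}

\begin{proof}
Since $q\notin D_{v_i}$, we have $r_{v_i}\leq\|v_i-q\|$ for every $i$. Hence, for $i<j$, we get $\|v_{i+1}-q\|\leq 2r_{v_i}+\|v_i-q\|\leq 3\|v_i-q\|$.
\end{proof}

\begin{lemma}\label{le:packing}
Let $o$ be a point, let $K>0$, and let $s$ be a positive integer. Consider a family of $N$ open disks that covers no point more than $p$ times. If each disk has a radius $r\in[1,3^s)$ and lies entirely within distance $Kr$ of $o$, then $N\leq 9psK^2$.
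\end{lemma}

\begin{proof}
Fix $i\in\{0,\dots,s-1\}$. The disks with radius in $[3^i,3^{i+1})$ have area at least $\pi 9^i$ each, and they all lie in one disk of area $\pi K^2 9^{i+1}$. They cover no point more than $p$ times, so there are at most $9pK^2$ of them.
\end{proof}

\subsection{Adding Levels Increases the Ply-Number}

\begin{lemma}\label{le:step}
Let $h,k\geq 1$ and let $p=\pn(T_{10}^h)$. If
\begin{equation}\label{eq:k}
(10/9)^k>9p\,(2h+2k+1)(2h+3)^2,
\end{equation}
then $\pn(T_{10}^{h+k})>p$.
\end{lemma}

\begin{proof}
Suppose that $T_{10}^{h+k}$ has a drawing $\Gamma$ with $\pn(\Gamma)\leq p$. All radii and ply-disks below are those of $\Gamma$. Let $o$ be the root and let $W$ be the set of the $10^k$ vertices of depth $k$. For $w\in W$, let $T_w$ consist of $w$ and its descendants, and let $\rho_w$ be the largest radius of a vertex of $T_w$.

Since $T_w$ is a copy of $T_{10}^h$, some point $x_w$ lies in the ply-disks of $p$ vertices of $T_w$. As $\pn(\Gamma)\leq p$, it lies in no further ply-disk:
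\begin{equation}\label{eq:free}
x_w\notin D_v\qquad\text{for every vertex } v\notin T_w.
\end{equation}
We use~\eqref{eq:free} twice, first along a path going up the tree and then along a path going down.

\smallskip\noindent\emph{Position of the disks.}
Let $w'$ be the parent of $w\in W$. Each vertex of $T_w$ is joined to $w'$ by at most $h+1$ edges, each of length at most $2\rho_w$. So any point $y$ in a ply-disk of $T_w$ satisfies $\|y-w'\|\leq(2h+3)\rho_w$, and $x_w$ is such a point. By~\eqref{eq:free}, Lemma~\ref{le:triple} applies to $x_w$ and the path from $w'$ to $o$, which gives $\|x_w-o\|\leq 3^{k-1}(2h+3)\rho_w$. Setting $K=3^k(2h+3)$, we obtain for every such $y$
\begin{equation}\label{eq:position}
\begin{aligned}
\|y-o\|&\leq\|y-w'\|+\|w'-x_w\|+\|x_w-o\|\\
&\leq(2+3^{k-1})(2h+3)\rho_w\leq K\rho_w.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Size of the disks.}
Choose $u\in W$ with $\rho_u$ minimum, and scale $\Gamma$ so that $\rho_u=1$. Then $\|x_u-o\|\leq K$, by~\eqref{eq:position}. For any vertex $v\notin T_u$, the path from $o$ to $v$ avoids $T_u$ and has at most $h+k$ edges. By~\eqref{eq:free}, Lemma~\ref{le:triple} applies to $x_u$ and this path, which gives $r_v\leq 3^{h+k}K$. Since $2h+3<3^{h+1}$, it follows that every $w\in W$ satisfies
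\begin{equation}\label{eq:size}
1\leq\rho_w\leq 3^{h+k}K<3^{2h+2k+1}.
\end{equation}

\smallskip
Now take from each $T_w$ one ply-disk of radius $\rho_w$. By~\eqref{eq:position} and~\eqref{eq:size}, Lemma~\ref{le:packing} applies to these $10^k$ disks with $s=2h+2k+1$. Therefore
\[
10^k\leq 9psK^2=9p\,(2h+2k+1)(2h+3)^2\cdot 9^k,
\]
which contradicts~\eqref{eq:k}.
\end{proof}

The theorem follows by applying Lemma~\ref{le:step} repeatedly.

\begin{proof}[of Theorem~\ref{th:main}]
For fixed $h$, the left side of~\eqref{eq:k} is exponential in $k$ and the right side is linear in $k$. So for every $h$ there is a $k$ with $\pn(T_{10}^{h+k})>\pn(T_{10}^h)$. This proves the first assertion.

For the second, let $H\geq 2$. We may assume that $\pn(T_{10}^H)\leq H$. Let $k=O(\log H)$ be the least integer with $(10/9)^k>675H^4$. Whenever $h+k\leq H$, the right side of~\eqref{eq:k} is at most $9H\cdot 3H\cdot(5H)^2=675H^4$, so Lemma~\ref{le:step} applies. Thus the ply-number strictly increases along the heights $1,1+k,1+2k,\dots$ that do not exceed $H$. There are $\lceil H/k\rceil$ such heights, and hence $\pn(T_{10}^H)\geq H/k$.
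\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We gave a short proof that complete $10$-ary trees have unbounded ply-number. Two questions remain.

First, the tree $T_{10}^H$ has $n=\Theta(10^H)$ vertices, so Theorem~\ref{th:main} and the upper bound $H+1$ of~\cite{dg} place its ply-number between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Is the upper bound tight?

Second, the number of children enters our proof only through the inequality $10>3^2$, where $3$ is the growth factor in Lemma~\ref{le:triple} and $2$ is the dimension of the plane. The argument therefore says nothing about trees with three to nine children per vertex, a case highlighted in~\cite{gj}. For these trees there is experimental evidence~\cite{exp}, and it is known that large complete $4$-ary trees have no drawing in which each ply-disk contains only its own vertex~\cite{empty}. Is their ply-number unbounded?

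\end{document}
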